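\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\bull}{_{\bullet}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\textnormal{vol}}
\newcommand{\Effbar}{\overline{\textnormal{Eff}}}
\newcommand{\noi}{\noindent}

\begin{document}

\title{Okounkov bodies and lattice cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}
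\maketitle

\tableofcontents
\setlength{\parskip}{.1in}

\section*{Introduction}

Building on work of Okounkov \cite{Ok96}, \cite{Ok03}, Lazarsfeld and Musta\c t\u a \cite{LM} attached to every big divisor a convex body whose Euclidean volume measures the growth of its spaces of sections. They also showed that these bodies are the fibres of a single convex cone. The aim of this note is to give short direct proofs of both theorems.

Let us recall the setting. Fix a projective variety $X$ of dimension $d$ over an algebraically closed field, and a flag
\[
Y\bull \ : \ X = Y_0 \supseteq Y_1 \supseteq \ldots \supseteq Y_d = \{y\}
\]
of subvarieties, with $Y_i$ of codimension $i$ and non-singular at $y$. Successive orders of vanishing along the flag assign a vector $\nu(s) \in \NN^d$ to each non-zero section $s$ of a line bundle. Given a divisor $D$, let $\Gamma_m$ be the set of vectors obtained from sections of $\OO_X(mD)$. The \textit{Okounkov body} of $D$ is
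\[
\Delta(D) \ = \ \text{closed convex hull}\Big( \bigcup_{m \ge 1} \tfrac1m \Gamma_m \Big) \ \subseteq \ \RR^d .
\]
The basic result is \cite[Theorem A]{LM}:

\begin{theoremalpha}\label{A}
Let $D$ be big. Then $\Delta(D)$ is a convex body, the limit
\[
\vol_X(D) \ = \ \lim_{m\to\infty} \frac{h^0(X,\OO_X(mD))}{m^d/d!}
\]
exists, and $\vol_{\RR^d}\big(\Delta(D)\big) = \frac{1}{d!}\,\vol_X(D)$.
\end{theoremalpha}

Since $\#\Gamma_m = h^0(X,\OO_X(mD))$, this is a counting problem, and the difficulty is to show that $\Gamma_m$ is large. The usual solution, due to Okounkov, is to prove that most lattice points of $m\Delta(D)$ belong to $\Gamma_m$. One bounds $\Delta(D)$ and checks that the graded semigroup formed by the $\Gamma_m$ generates $\ZZ^{d+1}$. One then exhausts it by finitely generated subsemigroups, applies to each a theorem of Khovanskii \cite{Kh} producing a translated cone all of whose lattice points lie in the semigroup, counts the lattice points in slices of that cone, and passes to the limit. The treatments known to us, including those of Kaveh--Khovanskii \cite[\S 1]{KK}, Witt Nystr\"om \cite{WN} and Boucksom \cite{Bo}, all rest on Khovanskii's theorem.

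The proof given here never decides whether a given lattice point lies in $\Gamma_m$. It starts from the fact that some $\Gamma_c$ contains a translate of $\{0,1\}^d$. By raising the degree from $n$ to about $(1+c\eps)n$, one can therefore replace every point of $\Gamma_n$ by a full lattice cube of side $\eps n$. After rescaling, these are cubes of side $\eps$ attached to a set of points that becomes dense in $\Delta(D)$. In the limit they cover a translate of $\Delta(D)$, and the lower bound follows by monotone convergence. Khovanskii's theorem, the finitely generated approximations and the asymptotic count of lattice points in convex bodies all drop out. The boundedness of $\Delta(D)$ becomes a consequence of the volume formula.

The second result is \cite[Theorem B]{LM}, together with the numerical invariance needed to state it.

\begin{theoremalpha}\label{B}
There is a closed convex cone $\Delta(X) \subseteq \RR^d \times N^1(X)_{\RR}$ whose fibre over $\frac1p[D]$ is $\frac1p\Delta(D)$, for every big divisor $D$ and every integer $p \ge 1$. In particular the body $\Delta(\xi) = \frac1p \Delta(D)$ depends only on the class $\xi = \frac1p[D]$. No other closed convex cone lying over the pseudo-effective cone has these fibres.
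\end{theoremalpha}

\noi We deduce this from Kodaira's lemma and the openness of the ample cone by writing down one product of three sections. That replaces the use in \cite{LM} of Fujita's vanishing theorem, of the pointedness of the pseudo-effective cone, and of the appendix on semigroups and subspaces.

The argument for Theorem \ref{A} applies to graded linear series as well. It also yields the Fujita approximation theorem \cite[Theorem D]{LM}, with an estimate valid in every degree.

\begin{theoremalpha}\label{C}
Let $W\bull$ be a graded linear series such that $W_m$ defines a birational map for all $m \gg 0$, and let $v < \vol(W\bull)$. Then there is an integer $p_0$ such that
\[
\dim \, \textnormal{Im}\big( \textnormal{Sym}^k W_p \longrightarrow W_{kp} \big) \ \ge \ v \cdot \frac{(kp)^d}{d!}
\]
for all $p \ge p_0$ and all $k \ge 1$.
\end{theoremalpha}

Several ingredients come from earlier work. A translated unit simplex in $\Gamma_m$ appears in the proof of \cite[Lemma 2.2]{LM}, and our way of producing the cube follows Ito \cite[Lemma 5.3]{Ito}. Adding $\{0,1\}^d$ to a set of lattice points so as to compare cardinality with Lebesgue measure is a known device for discrete Brunn--Minkowski inequalities: see Green--Tao \cite[Lemma 2.4]{GT} and Iglesias--Yepes Nicol\'as--Zvavitch \cite{IYZ}. The passage from one degree to all large degrees is that of Fekete's lemma, and the deduction of boundedness from growth occurs in \cite[\S 1]{KK}. Our contribution is the thickening argument of \S\ref{Semigroups}, which we have not seen used for this purpose.

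For Theorem \ref{B} we claim only a streamlining. The perturbation by an ample divisor is akin to \cite[Proposition 4.1]{LM}, to Boucksom's numerical description of $\Delta(D)$ in \cite[Proposition 4.1]{Bo}, and to the formula $\Delta(D) = \bigcap_{\eps>0}\Delta(D+\eps A)$ of \cite[Lemma 8]{AKL} and \cite[\S 1.3]{KL}.

As for the layout, \S\ref{Valuation} recalls the valuation and constructs the cube. Theorem \ref{A} is proved in \S\ref{Volumes} and Theorem \ref{C} in \S\ref{Fujita}. The proof of Theorem \ref{B} occupies \S\ref{Global}, and is independent of those two.

\setcounter{section}{-1}
\section{Notation and Conventions}

\noi (0.1) \ The ground field $\KK$ is algebraically closed, of any characteristic and cardinality. Varieties are reduced and irreducible, of dimension $d \ge 1$. Divisors are Cartier, and we abbreviate $H^0(X,\OO_X(D))$ to $H^0(D)$.

\noi (0.2) \ For $S, T \subseteq \RR^d$, the set $S+T$ is the Minkowski sum and $kS = \{ks \mid s \in S\}$ is the dilate. A \textit{convex body} is a compact convex set with non-empty interior. We write $\vol$ for Lebesgue measure on $\RR^d$.

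\noi (0.3) \ Let $X$ be projective. Every divisor $D$ satisfies $h^0(mD) = O(m^d)$, and $D$ is \textit{big} if $\limsup h^0(mD)/m^d > 0$. We use Kodaira's lemma in the following form: if $D$ is big and $A$ is ample, then $H^0(mD-A) \ne 0$ for all $m \gg 0$. See \cite[\S 2.2.A]{PAG}.

\noi (0.4) \ These further facts are needed only in \S\ref{Global}. The space $N^1(X)_{\RR}$ of real numerical classes is finite-dimensional. The classes of ample divisors span an open convex cone in it, and a divisor whose class lies in this cone is ample. The closed cone spanned by effective classes is the pseudo-effective cone $\Effbar(X)$, and its interior is the cone of big classes. See \cite[\S\S 1.4.C, 2.2.B]{PAG}. As in \cite{LM}, we use these standard facts in all characteristics.

\section{Valuation Vectors}\label{Valuation}

In this section $X$ is any variety, not necessarily complete, and $Y\bull$ is a flag as in the Introduction.

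\subsection{The Valuation}
Since each $Y_i$ is non-singular at $y$, there are regular parameters $z_1, \ldots, z_d \in \OO_{X,y}$ such that $z_1, \ldots, z_i$ generate the ideal of $Y_i$. After trivializing $\OO_X(D)$ near $y$, a non-zero section $s \in H^0(D)$ expands as a non-zero power series in $\KK[[z_1, \ldots, z_d]]$. Define $\nu(s) \in \NN^d$ to be the lexicographically smallest exponent occurring in it. Thus the first coordinate of $\nu(s)$ is the order of $s$ along $Y_1$, and the others are found by dividing out that power of $z_1$, restricting to $Y_1$, and repeating. This is the valuation of \cite[\S 1.1]{LM}.

Lowest terms multiply, so
\[
\nu(st) = \nu(s) + \nu(t), \qquad \text{and} \qquad \nu(s) = 0 \ \text{ if } s(y) \ne 0 .
\]
In particular the trivialization does not matter. The following is standard.

\begin{lemma}\label{Count}
If $W \subseteq H^0(D)$ is a finite-dimensional subspace, then $\nu$ takes exactly $\dim W$ values on $W - \{0\}$.
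\end{lemma}

\begin{proof}
Suppose that $W \ne 0$, and let $a$ be the smallest value. The coefficient of $z^a$ is a non-zero linear form on $W$, and the non-zero elements of its kernel are precisely the sections with value different from $a$. Now use induction on $\dim W$.
\end{proof}

\subsection{The Cube}
A \textit{graded linear series} $W\bull$ consists of finite-dimensional subspaces $W_m \subseteq H^0(mD)$ with $W_0 = \KK$ and $W_m \cdot W_n \subseteq W_{m+n}$. Put $\Gamma_m = \nu(W_m - \{0\})$, so that $\Gamma_m + \Gamma_n \subseteq \Gamma_{m+n}$. Let $\Delta(W\bull)$ be the closed convex hull of $\bigcup_{m \ge 1} \frac1m \Gamma_m$.

\begin{definition} \textbf{(Birational series).}
We call $W\bull$ \textit{birational} if for all $m \gg 0$ the space $W_m$ is non-zero and the rational map that it defines is birational onto its image. This is Condition (B) of \cite{LM}. \qed
\end{definition}

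\noi If $X$ is projective and $D$ is big, then the complete series $W_m = H^0(mD)$ is birational: apply (0.3) with $A$ very ample.

\begin{lemma}\label{Cube}
If $W\bull$ is birational, then there is an integer $c \ge 1$ such that $\Gamma_m$ contains a translate of $\{0,1\}^d$ for every $m \ge c$.
\end{lemma}

\begin{proof}
Choose $p$ such that $W_p$ defines a birational map. Every rational function on $X$ is then a quotient of two forms of the same degree in elements of $W_p$. So we can write $z_i = g_i/h_i$ with $g_i, h_i \in W_{q_i}$ for some $q_i$, and $\nu(g_i) - \nu(h_i)$ is the $i^{\text{th}}$ standard basis vector. For $m \gg 0$ pick a non-zero section $s \in W_{m - q_1 - \ldots - q_d}$. The $2^d$ products $s\,u_1 \cdots u_d$ with $u_i \in \{g_i, h_i\}$ lie in $W_m$, and their values form a translate of $\{0,1\}^d$.
\end{proof}

\section{The Volume Formula}\label{Volumes}

We first prove a statement about sets of lattice points, and then apply it to linear series.

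\subsection{Thickening by Cubes}\label{Semigroups}

\begin{proposition}\label{Main}
Let $\Gamma_1, \Gamma_2, \ldots$ be finite subsets of $\ZZ^d$, and assume that:
\begin{enumerate}
\item[(i).] $\Gamma_m + \Gamma_n \subseteq \Gamma_{m+n}$ for all $m, n \ge 1$;
\item[(ii).] for some integer $c \ge 1$, every $\Gamma_m$ with $m \ge c$ contains a translate of $\{0,1\}^d$.
\end{enumerate}
Let $\Delta$ be the closed convex hull of $G = \bigcup_{m} \frac1m \Gamma_m$. Then
\[
\lim_{m \to \infty} \frac{\# \Gamma_m}{m^d} \ = \ \vol(\Delta),
\]
the value $+\infty$ being allowed.
\end{proposition}

\begin{proof}
We count points by means of the identity
\begin{equation}\label{Measure}
\# S \ = \ \vol\big( S + [0,1]^d \big) \qquad \text{for finite } S \subseteq \ZZ^d .
\end{equation}
The set $\Gamma_{m+c}$ contains a translate of $\Gamma_m + \{0,1\}^d$, so the convex set $(m+c)\Delta$ contains a translate of $\Gamma_m + [0,1]^d$. This gives the upper bound
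\[
\# \Gamma_m \ \le \ (m+c)^d \, \vol(\Delta).
\]

For the lower bound, note that $G$ is closed under taking midpoints: if $a \in \Gamma_m$ and $b \in \Gamma_n$, then $na + mb \in \Gamma_{2mn}$. Hence the closure of $G$ is convex, and so equals $\Delta$. Fix a real number $0 \le v < \vol(\Delta)$ and a rational number $\eps > 0$, and set
\[
U_n \ = \ \tfrac1n \Gamma_n + (0,\eps)^d .
\]
By (i) one has $U_n \subseteq U_{kn}$ for all $k \ge 1$. Since $G$ is dense in $\Delta$ and the cube is open,
\[
\bigcup_n U_n \ = \ G + (0,\eps)^d \ = \ \Delta + (0,\eps)^d ,
\]
and this contains a translate of $\Delta$. Monotone convergence along $n = 1!, 2!, \ldots$ therefore provides an integer $n_0$ with $\eps n_0 \in \ZZ$ and $\vol(U_{n_0}) > v$.

Given $m \gg 0$, let $n$ be the largest multiple of $n_0$ such that $r = m - (1 + c\eps) n$ is at least $c$. Add to $\Gamma_n$ a point of $\Gamma_r$ and $\eps n$ copies of $\Gamma_c$. By (i) and (ii), we find that
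\begin{equation}\label{Key}
\Gamma_m \ \text{ contains a translate of } \ \Gamma_n + \{0, 1, \ldots, \eps n\}^d .
\end{equation}
Thus $\Gamma_m + [0,1]^d$ contains a translate of $\Gamma_n + (0,\eps n)^d = n U_n$, and \eqref{Measure} gives
\[
\# \Gamma_m \ \ge \ n^d \, \vol(U_n) \ \ge \ n^d v .
\]
As $m \to \infty$ the ratio $n/m$ tends to $1/(1+c\eps)$, whence
\[
\liminf_{m \to \infty} \frac{\#\Gamma_m}{m^d} \ \ge \ \frac{v}{(1+c\eps)^d}.
\]
Now let $\eps \to 0$ and $v \to \vol(\Delta)$.
\end{proof}

\begin{remark} \textbf{(Abstract semigroups).}
The Proposition contains \cite[Proposition 2.1]{LM}, where the $\Gamma_m$ are the levels of a semigroup generating $\ZZ^{d+1}$ as a group. Indeed, the non-empty levels then have greatest common divisor one, so all high levels are non-empty. Moreover each standard basis vector of $\ZZ^d$ is a difference of two points on a common level. So (ii) follows as in Lemma \ref{Cube}. \qed
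\end{remark}

\subsection{Linear Series}
By Lemma \ref{Cube}, the Proposition applies to the valuation vectors of any birational series. Together with Lemma \ref{Count}, this proves:

\begin{theorem}\label{GLS}
Let $W\bull$ be a birational graded linear series on a variety of dimension $d$. Then the limit
\[
\vol(W\bull) \ = \ \lim_{m\to\infty} \frac{\dim W_m}{m^d/d!}
\]
exists in $(0,+\infty]$, and it equals $d! \cdot \vol\big(\Delta(W\bull)\big)$ for every flag $Y\bull$. \qed
\end{theorem}

\begin{proof}[Proof of Theorem \ref{A}]
Apply Theorem \ref{GLS} to the complete series of $D$. It remains only to see that $\Delta(D)$ is a convex body. It contains a cube by Lemma \ref{Cube}, and its volume is finite because $h^0(mD) = O(m^d)$. A convex set containing a ball and a point at distance $R$ from its centre has volume at least a fixed positive multiple of $R$. Hence $\Delta(D)$ is bounded.
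\end{proof}

\begin{remark} \textbf{(Other hypotheses).}
Theorem \ref{GLS} includes \cite[Theorem 2.13]{LM}, since Condition (C) of that paper implies birationality. In fact it provides, for each $m \gg 0$ and then all $p \gg 0$, a copy of a very ample linear series inside $W_{pm}$. Two such degrees can be chosen coprime, and multiplying sections gives birationality in all large degrees. \qed
\end{remark}

\section{Fujita Approximation}\label{Fujita}

The inclusion \eqref{Key} is stable under forming sumsets, and this is all that Theorem \ref{C} requires. Let $W\bull$ be birational, and denote by $V_{k,p}$ the image of $\textnormal{Sym}^k W_p$ in $W_{kp}$.

\begin{proof}[Proof of Theorem \ref{C}]
We may assume that $v \ge 0$. Choose a real number $w$ with $v/d! < w < \vol(\Delta(W\bull))$, and a rational $\eps > 0$ such that $w/(1+c\eps)^d > v/d!$. Run the proof of Proposition \ref{Main} with $w$ in place of $v$. For $p \gg 0$ it gives an integer $n = n(p)$ such that $\Gamma_p$ contains a translate of $\Gamma_n + \{0, \ldots, \eps n\}^d$, with $\vol(U_n) > w$ and $n/p \to 1/(1+c\eps)$.

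Every sum of $k$ points of $\Gamma_p$ is the value of a section in $V_{k,p}$. So the set of these values contains a translate of $k\Gamma_n + \{0, \ldots, k\eps n\}^d$. By Lemma \ref{Count} and \eqref{Measure},
\[
\dim V_{k,p} \ \ge \ \vol\big( k\Gamma_n + (0,k\eps n)^d \big) \ = \ (kn)^d \, \vol(U_n) \ \ge \ (kp)^d \cdot (n/p)^d \, w .
\]
The factor $(n/p)^d w$ does not involve $k$, and it exceeds $v/d!$ when $p \gg 0$.
\end{proof}

\noi For $p \gg 0$ the spaces $V_{k,p}$ themselves form a birational graded series in $k$. So $\lim_k \dim V_{k,p}/k^d$ exists by Theorem \ref{GLS}, and letting $k \to \infty$ gives \cite[Theorem D]{LM} in its original form.

\section{The Global Cone}\label{Global}

In this section $X$ is projective. Consider in $\RR^d \times N^1(X)_{\RR}$ the points
\[
\tfrac1m \big( \nu(s), [E] \big), \qquad E \text{ a divisor}, \quad 0 \ne s \in H^0(E), \quad m \ge 1 .
\]
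The set of these points is stable under sums and positive rational multiples. Its closure is thus a closed convex cone lying over $\Effbar(X)$, and we take this to be $\Delta(X)$.

\begin{proof}[Proof of Theorem \ref{B}]
As $\Delta(X)$ is a cone, it suffices to compute the fibre over the class of a big divisor $D$. This fibre contains $\Delta(D)$ by construction. Conversely, suppose that
\[
(x, [D]) \ = \ \lim_{i \to \infty} \tfrac{1}{m_i} \big( \nu(s_i), [E_i] \big), \qquad 0 \ne s_i \in H^0(E_i).
\]
Fix an ample divisor $A$ and, by (0.3), a non-zero section $t \in H^0(qD - A)$ for some $q \ge 1$. Given an integer $k \ge 1$, put
\[
B_i \ = \ m_i A + k\,(m_i D - E_i).
\]
The classes $[B_i]/m_i$ converge to $[A]$, so $B_i$ is ample for $i \gg 0$. Some positive multiple $\ell B_i$ then has a section $u$ with $u(y) \ne 0$. The product
\[
s_i^{\ell k} \cdot t^{\ell m_i} \cdot u \ \in \ H^0\big( \ell m_i (k+q) D \big)
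\]
has value $\ell k\,\nu(s_i) + \ell m_i\,\nu(t)$, and consequently
\[
\frac{1}{k+q} \Big( k \cdot \frac{\nu(s_i)}{m_i} + \nu(t) \Big) \ \in \ \Delta(D).
\]
Letting first $i \to \infty$ and then $k \to \infty$ shows that $x \in \Delta(D)$.

For uniqueness, let $\Sigma$ be any closed convex cone over $\Effbar(X)$ with the stated fibres. Since $0 \in \Delta(A)$ for every ample divisor $A$, the cone $\Sigma$ contains $(0,\alpha)$ for every ample real class $\alpha$. Given $(x,\eta) \in \Sigma$, choose ample classes $\alpha_j \to 0$ with $\eta + \alpha_j$ rational. The points $(x, \eta + \alpha_j) \in \Sigma$ lie over big classes and converge to $(x,\eta)$. Hence $\Sigma$ is the closure of the union of its fibres over big rational classes, and these are prescribed.
\end{proof}

\begin{remark} \textbf{(Uniqueness among all cones).}
A closed convex cone $\Sigma$ with the stated fibres automatically lies over $\Effbar(X)$. This follows from the fact that $\vol_X$ extends to a continuous function on $N^1(X)_{\RR}$ vanishing outside the big cone \cite[Corollary 2.2.45]{PAG}, which is used nowhere else in this note. Suppose that $(x,\eta) \in \Sigma$ with $\eta \notin \Effbar(X)$. After adding a small ample class we may take $\eta$ to be rational. For $\xi$ ample and rational, the ray $\xi + t\eta$ leaves the big cone at some finite $t = \tau > 0$. For rational $0 \le t < \tau$ one has $\Delta(\xi) + tx \subseteq \Delta(\xi + t\eta)$, so $\vol_X(\xi + t\eta) \ge \vol_X(\xi) > 0$ by Theorem \ref{A}. This contradicts continuity at $t = \tau$. \qed
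\end{remark}

\end{document}
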